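\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sO}{\mathsf{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Uplink-Downlink Duality of Capacity Regions in\\ Large Fading Relay Networks of Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without relays, the Gaussian uplink and downlink have the same capacity region under a sum-power constraint. With relays, such a duality is known for the rates of particular strategies, and Liu, Liu, Patil, and Yu asked whether it holds for capacity regions. We prove that it does in large fading networks of arbitrary topology. The network consists of finitely many clusters of $N$ single-antenna nodes. Any node may have a message, may relay over the air, and may have a finite-rate fronthaul link to a central processor (CP). The channels undergo fast Rayleigh fading, of which only the CP has an estimate. Our main result determines the per-node capacity region of the downlink as $N\to\infty$. The region is explicit and can be strictly smaller than the cut-set bound. The converse allows arbitrary relay operations and full cooperation within clusters. It treats hidden unitary rotations of the channel as the messages of a Gaussian broadcast channel, whose dual multiple-access channel turns out to be the uplink of the original network. The uplink capacity region has the same limit. As one consequence, a $D$-hop downlink at high power falls at least $\log D$ nats per node below the cut-set bound, even if the CP knows all future fading exactly.
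\end{abstract}

\section{Introduction}

The capacity region of a Gaussian broadcast channel can be computed by reversing the direction of transmission and solving a multiple-access problem \cite{VJG,VT,WSS}. In a cooperative cellular network, however, the users reach a central processor (CP) only through relays. For two-hop networks with finite-rate fronthaul, Liu, Liu, Patil, and Yu \cite{LLPY} proved that the rate regions of compression-based strategies are the same in both directions. They closed by asking whether the \emph{capacity} regions are dual, either for two hops or for more general relay networks.

The question is hard because neither capacity region is known, and the cut-set bound does not describe them. This paper gives a positive answer for large networks in which the fading is known only to the CP. The topology is arbitrary: there may be many hops, links that skip layers, and cycles. We obtain the duality by determining both capacity regions in the limit. Most of the work concerns the downlink.

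\subsection{Prior Works}

\subsubsection{Duality of Achievable Regions}
Duality is known for amplify-and-forward relays \cite{JGH} and for compressing relays \cite{LLPY}. In \cite{LLPY}, the Lagrange multipliers of the downlink become the powers and quantization noise levels of the uplink. For general networks, noisy network coding \cite{NNC} and distributed decode-forward \cite{DDF} are operationally dual. These results compare schemes and do not exclude better codes in either direction.

\subsubsection{Approximate Capacity}
Both general schemes are within a gap of the cut-set bound that is linear in the number of nodes \cite{NNC,DDF}. For two-hop networks with fronthaul, the gap per user is logarithmic in the size of the network \cite{GHK}. Closest to our model is the work of Kolte, \"Ozg\"ur, and El Gamal \cite{KOE}. They consider a $D$-hop network with fast Rayleigh fading known only at the destination, and achieve the cut-set bound within $\log D+1$ nats per node of a layer. None of these gaps vanishes per node.

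\subsubsection{Converses Beyond the Cut-Set Bound}
Tighter bounds exist for the relay channel \cite{WO,EGN}, the primitive diamond channel \cite{GLL}, and the symmetric two-hop downlink with one receiver \cite{BKS}. The two-hop uplink is solved for Gaussian inputs when the relays do not know the codebooks \cite{AZCS}; see \cite{XYCS} for bounds under fading. Our relays know all codebooks, and the codebooks are unrestricted.

\subsection{Overview of Main Results}

Let the network have $L$ clusters of $N$ nodes. We define an explicit region $\cR$ and prove the following as $N\to\infty$.
\begin{itemize}
\item The per-node capacity region of the broadcast relay network converges to $\cR$ (Theorem \ref{th:dl}). A Gaussian form of distributed decode-forward is asymptotically optimal.
\item The multiple-access relay network has the same limit, so the two capacity regions are asymptotically dual (Theorem \ref{th:dual}).
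\end{itemize}
Both statements hold for every topology, power, fronthaul capacity, and quality of the channel estimate.

The downlink converse rests on one observation. A node that does not know the channel can take part in beamforming only if the network tells it something about the channel, and this information uses up capacity on every cut that it crosses. To measure it, we factor each channel matrix into a known matrix and two random rotations per cluster. We then regard the rotations as the messages of an auxiliary Gaussian broadcast channel. The dual multiple-access problem of that channel is exactly the compress-forward problem of the uplink.

Several ingredients are classical. The single-letterization is that of Gel'fand and Pinsker \cite{GP}. We choose an unfavorable noise covariance as Sato did \cite{Sato}, and use the entropy power inequality as Bergmans did \cite{Bergmans}. Lemma \ref{lem:ent}(b) is a form of the Wasserstein continuity of entropy \cite{PW}. The uplink converse, which is the easier one, combines rotational invariance as in \cite{MH} with a Fisher information bound as in \cite{AZCS}.

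\subsection{Organization}

Section \ref{sec:model} gives the model and Section \ref{sec:main} the theorems, which are proved in Sections \ref{sec:dl} and \ref{sec:ul}. Section \ref{sec:rel} interprets the dual variables, Section \ref{sec:app} treats two examples, and Section \ref{sec:con} concludes.

{\it Notation}: Logarithms are natural. We write $\Ent$ for entropy, $h$ for differential entropy, and $^*$ for conjugate transpose. The Euclidean, operator, and Frobenius norms are $|\cdot|$, $\|\cdot\|$, and $\|\cdot\|_F$. For $x\in\mathbb{R}^L$ and $\Omega\subseteq[L]=\{1,\ldots,L\}$, put $x(\Omega)=\sum_{m\in\Omega}x_m$ and $D(x)=\diag(x_1I_N,\ldots,x_LI_N)$, restricted to a subset of clusters when the context requires. Inequalities and quotients of vectors are componentwise. A standard Gaussian vector has law $\CN(0,I)$. The constant $c$ may depend on the fixed network parameters and on the weights $\lambda$ introduced below, and $c_\eps$ also on $\eps$. Neither depends on $N$ or on the code.

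\section{System Model and Rate Regions}\label{sec:model}

There are $L$ clusters of $N$ full-duplex single-antenna nodes. Each node of cluster $m$ has a noiseless link of capacity $C_m\in[0,\infty)$ to the CP. Larger clusters can be represented by several clusters with identical gains.

The channel matrix at time $t$ is $H_t+\tilde H_t$. The entries of the $(m,l)$ blocks of $H_t$ and $\tilde H_t$ have laws $\CN(0,g_{ml}/N)$ and $\CN(0,\tilde g_{ml}/N)$, where $g_{ml},\tilde g_{ml}\ge0$. All entries are independent, also across time. In a block of length $n$, the CP knows the whole sequence $H^n$. The nodes know only the statistics, and nobody knows the estimation error $\tilde H^n$. Perfect knowledge at the CP is the case $\tilde g=0$. We assume that every cluster is joined to a cluster with positive fronthaul capacity by a path of hops $l\to m$ with $g_{ml}>0$, possibly of length zero.

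In both directions the input $X_t\in\mathbb{C}^{LN}$ obeys the sum-power constraint $\frac1n\sum_t\E|X_t|^2\le NP$, where $P>0$. The noise $Z_t$ is standard Gaussian.

\subsection{Multiple-Access Relay Network}

The output is $Y_t=(H_t+\tilde H_t)X_t+Z_t$. Each node of cluster $m$ has an independent uniform message of rate $R_m$. Its input is a function of its message and its past outputs. At the end of the block it sends the CP one of $e^{nC_m}$ indices, and the CP decodes all messages. Let $\mathcal{C}_N^{\rm ul}$ be the closure of the set of achievable $R\in[0,\infty)^L$.

Since $\tilde H_t$ is unknown, the channel law is the same as that of
\begin{equation}\label{eq:ul}
Y_m=(HX)_m+\sigma_m(p)Z_m,\qquad \sigma_m^2(p)=1+\sum_l\tilde g_{ml}p_l,\qquad p_l=|X_l|^2/N.
\end{equation}
Here a subscript denotes the $N$ coordinates of a cluster.

\subsection{Broadcast Relay Network}

The output is $Y_t=(H_t+\tilde H_t)^*X_t+Z_t$. The CP has an independent uniform message of rate $R_m$ for each node of cluster $m$. At the start of the block it sends that node one of $e^{nC_m}$ indices, as a function of the messages and $H^n$. The input of a node is a function of its index and its past outputs. Each node decodes its own message. The capacity region is $\mathcal{C}_N^{\rm dl}$. An equivalent channel is
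\begin{equation}\label{eq:dl}
Y_l=(H^*X)_l+\tau_l(q)Z_l,\qquad \tau_l^2(q)=1+\sum_m\tilde g_{ml}q_m,\qquad q_m=|X_m|^2/N.
\end{equation}

\subsection{The Common Rate Region}

For $\Omega\subseteq[L]$, $p\in[0,\infty)^L$, and $\beta\in[0,1]^L$, let
\[
\Psi_\Omega(H;p,\beta)=\frac1N\log\det\big(I+D(\beta)^{1/2}H_{\Omega^c,\Omega}D(p)H_{\Omega^c,\Omega}^*D(\beta)^{1/2}\big),
\]
with value zero if $\Omega$ or $\Omega^c$ is empty. Its mean $\psi^N_\Omega(p,\beta)$ converges \cite{HLN} to
\[
\psi_\Omega(p,\beta)=-\sum_{l\in\Omega}\log x_l-\sum_{m\notin\Omega}\log y_m-\sum_{l\in\Omega,\,m\notin\Omega}v_{ml}x_ly_m .
\]
Here $v_{ml}=\beta_mg_{ml}p_l$, and $(x,y)$ is the positive solution of $1/x_l=1+\sum_{m\notin\Omega}v_{ml}y_m$ and $1/y_m=1+\sum_{l\in\Omega}v_{ml}x_l$. On a compact set of parameters, $\Psi_\Omega$ has variance $O(N^{-2})$ by the Gaussian Poincar\'e inequality, and Lipschitz constant $O(\|H\|_F^2/N)$ in $(p,\beta)$. Hence, on every compact set,
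\begin{equation}\label{eq:lln}
\E\sup_{p,\beta}|\Psi_\Omega(H;p,\beta)-\psi_\Omega(p,\beta)|\to0 .
\end{equation}

For $b\in[0,1)^L$ put $r(b_m)=-\log(1-b_m)$ and
\[
f_\Omega(p,b)=\psi_\Omega\big(p,b/\sigma^2(p)\big)-\sum_{m\in\Omega}r(b_m).
\]
Call a random pair $(p,b)$ \emph{admissible} if it takes finitely many values and $\E\sum_mp_m\le P$. The region $\cR$ is the closure of the set of $R\ge0$ for which some admissible pair satisfies
\begin{equation}\label{eq:cut}
R(\Omega)\le C(\Omega)+\E f_\Omega(p,b),\qquad\forall\,\Omega\subseteq[L].
\end{equation}
A superscript $N$, as in $f^N_\Omega$, means that $\psi$ is replaced by $\psi^N$.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{th:dl}
For every network of Section \ref{sec:model}, the capacity region $\mathcal{C}_N^{\rm dl}$ of the broadcast relay network converges to $\cR$ in Hausdorff distance as $N\to\infty$.
\end{theorem}

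\begin{theorem}\label{th:dual}
The capacity region $\mathcal{C}_N^{\rm ul}$ of the multiple-access relay network also converges to $\cR$. Thus, under the same sum-power and individual fronthaul constraints,
\[
\lim_{N\to\infty}\mathcal{C}_N^{\rm ul}=\lim_{N\to\infty}\mathcal{C}_N^{\rm dl}.
\]
\end{theorem}

The achievability proofs use no cooperation among nodes. The converses remain valid if the nodes of a cluster pool their messages, observations, and fronthaul links. Both theorems therefore also hold for networks of $L$ relays with $N$ antennas each.

\section{Proof of Theorem \ref{th:dl}}\label{sec:dl}

\subsection{Lagrangian Description of the Region}\label{sec:lag}

Given weights $\lambda\in(0,\infty)^L$, relabel the clusters so that $\lambda_1\ge\cdots\ge\lambda_L$. Put $\lambda_{L+1}=0$, $\Delta_j=\lambda_j-\lambda_{j+1}$, $\Omega_j=\{1,\ldots,j\}$, and
\[
F(\lambda)=\sup_{p,b}\Big\{\sum_j\Delta_jf_{\Omega_j}(p,b)-\sum_mp_m\Big\}.
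\]
Since $\psi^N_\Omega$ grows at most logarithmically in $p$, uniformly in $N$, the supremum can be restricted to bounded $p$. So \eqref{eq:lln} gives $F^N(\lambda)\to F(\lambda)$.

\begin{lemma}\label{lem:sep}
Let $\mathcal K$ be a nonempty closed convex set of pairs $(x,\bar p)$ with $x([L])\le0$ and $\bar p\ge0$, stable under decreasing $x$ and increasing $\bar p$. If $\lambda\cdot y-P\le\sup_{\mathcal K}(\lambda\cdot x-\bar p)$ for all $\lambda>0$, then $(y,P)\in\mathcal K$.
\end{lemma}
\begin{IEEEproof}
Otherwise there are $(\lambda,\nu)\ge0$ and $\delta>0$ with $\lambda\cdot y-\nu P\ge\delta+\lambda\cdot x-\nu\bar p$ on $\mathcal K$. Add the same small positive number to $\nu$ and to every $\lambda_m$. The right side does not increase, and the left side changes by less than $\delta$. Dividing by the new $\nu$ contradicts the hypothesis.
\end{IEEEproof}

\begin{proposition}\label{prop:region}
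A vector $R\ge0$ belongs to $\cR$ if and only if
\begin{equation}\label{eq:lag}
\lambda\cdot(R-C)\le F(\lambda)+P,\qquad\forall\,\lambda>0 .
\end{equation}
Moreover, every point of $\cR$ is a limit of positive vectors that, for some admissible pair, satisfy \eqref{eq:cut} strictly for all nonempty $\Omega$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:region}.
\end{IEEEproof}

All the regions lie in the bounded set $\{R\ge0:R([L])\le C([L])\}$. In each direction it therefore suffices to prove two statements.
\begin{itemize}
\item[(A)] If $R>0$ satisfies \eqref{eq:cut} with $f^N$ in place of $f$, then every nonnegative $R'<R$ is achievable.
\item[(B)] For each $\lambda>0$, all achievable $R$ satisfy $\lambda\cdot(R-C)\le F(\lambda)+P+o(1)$ as $N\to\infty$.
\end{itemize}

\subsection{Achievability}

We adapt distributed decode-forward \cite{DDF} to a state known at the encoder. In this subsection, $i$ ranges over the $LN$ nodes, numbered cluster by cluster. Each node inherits the parameters of its cluster.

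Let $X_1,U_1,X_2,U_2,\ldots$ be jointly Gaussian given $H$, and let $\mathcal P_i$ consist of $H$ and the variables that precede $X_i$. Node $i$ has a transmit codebook of rate $\hat R_i$ drawn from the law of $X_i$. It also has a codebook drawn from the law of $U_i$, divided into bins of rate $M_i$. Given the state sequence and one bin per node, the CP selects codewords in the listed order, each jointly typical with the state and the earlier selections. By the covering and packing lemmas, with the usual discretization \cite[Ch.~3 and 7]{EGK}, the selection succeeds and every node decodes its bin if
\[
\hat R_i>I(X_i;\mathcal P_i),\qquad M_i<I(U_i;Y_i)-I(U_i;\mathcal P_i,X_i).
\]
If the last bound is not positive, $U_i$ is selected but not decoded, and $M_i=0$. Write $Q_i=\E|X_i|^2$ and $d_i=\E|U_i-Y_i|^2$. Gaussian bounds on $h(X_i)$ and $h(U_i|Y_i)$ show that $M_i-\hat R_i$ can approach or exceed
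\[
x_i=h(X_i,U_i|\mathcal P_i)-\log(\pi eQ_i)-\log(\pi ed_i).
\]
Note that $\sum_ix_i\le0$, since $h(X,U|H)\le\sum_ih(X_i)+\sum_ih(U_i-(H^*X)_i)$.

Now use many blocks with independent codebooks. The bin of node $i$ in one block and its fronthaul link together deliver a message and the index of its transmit codeword for the next block. The CP encodes the blocks in reverse order. This works if $R_i+\hat R_i\le C_i+M_i$. The indices for the first block are delivered beforehand, hop by hop, with on-off signaling. That phase has positive rate by the path assumption, so its time and energy are negligible when there are many blocks.

Time sharing, including over the orders within each cluster, gives a convex set of pairs $(x,\bar p)$, where $x$ is constant on clusters and $N\bar p$ is the power. Let $\mathcal K$ be its closure, enlarged by decreasing $x$ and increasing $\bar p$. We claim that $\sup_{\mathcal K}(\lambda\cdot x-\bar p)\ge F^N(\lambda)$.

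By continuity we may take $p>0$ and $0<b<1$. Put $\beta=b/\sigma^2(p)$ and complete the squares, starting from the last variable:
\[
\mathfrak q:=\sum_ip_i|U_i-(H^*X)_i|^2+\sum_i\frac{|X_i|^2}{\beta_i}=\sum_{k=1}^{2LN}a_k|\ell_k|^2 .
\]
Here $\ell_k$ is the $k$th variable plus a linear combination of the earlier ones. Given $H$, let the $\ell_k$ be independent with laws $\CN(0,\lambda_i/a_k)$, where $i$ is the node that owns variable $k$. Then $\E\mathfrak q=2\sum_i\lambda_i$.

The form $\mathfrak q$ has determinant $\prod_ip_i/\beta_i$. Its restriction to the variables of $\Omega_j^c$ has determinant $e^{N\Psi_{\Omega_j}}\prod_{i\notin\Omega_j}p_i/\beta_i$. The ratio of the two is the product of the $a_k$ belonging to $\Omega_j$. Consequently
\[
\sum_i\lambda_ih(X_i,U_i|\mathcal P_i)=\sum_i\lambda_i\Big(2\log(\pi e\lambda_i)+\log\frac{\beta_i}{p_i}\Big)+N\sum_j\Delta_j\psi^N_{\Omega_j}(p,\beta).
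\]
Apply the bound $-\lambda\log z\ge\lambda\log(\gamma/\lambda)+\lambda-\gamma z$ to $z=d_i$ with $\gamma=p_i$, and to $z=Q_i$ with $\gamma=\gamma_i:=(1-b_i)/\beta_i$. By \eqref{eq:ul} and \eqref{eq:dl},
\[
\sum_i\big(p_id_i+\gamma_iQ_i+Q_i\big)=\E\mathfrak q+\sum_ip_i .
\]
Since $\log(\beta_i\gamma_i)=-r(b_i)$, we obtain
\[
\sum_i(\lambda_ix_i-Q_i)\ge N\Big(\sum_j\Delta_jf^N_{\Omega_j}(p,b)-\sum_mp_m\Big),
\]
which proves the claim.

If $R$ is as in (A), summing \eqref{eq:cut} with weights $\Delta_j$ gives $\lambda\cdot(R-C)\le F^N(\lambda)+P$. Lemma \ref{lem:sep} gives $(R-C,P)\in\mathcal K$. Backing off slightly in rate, and staying silent for a small fraction of the time, achieves any $R'<R$.

\subsection{A Single-Letter Bound}

We use three published inequalities.
\begin{itemize}
\item[(T1)] For independent random vectors and $\theta\in[0,1]$, $h(\sqrt\theta V+\sqrt{1-\theta}V')\ge\theta h(V)+(1-\theta)h(V')$ \cite{Lieb}.
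\item[(T2)] If $V\in\mathbb{C}^d$ has density $\varphi$ and square-integrable score $s=\partial\log\varphi/\partial\bar v$, then $h(V)\ge\log\det(\pi e\Sigma)+d-\E s^*\Sigma s$ for every $\Sigma\succ0$. This is the logarithmic Sobolev inequality \cite{Gross}.
\item[(T3)] Let $\mu$ be Haar measure on a product of copies of the unitary group $\mathbb U(N)$. Any probability measure $\nu$ on the product can be coupled with $\mu$ so that $\E\|O-O'\|_F^2\le(c_0/N)D(\nu\|\mu)$, with $c_0$ absolute. This follows from the logarithmic Sobolev inequality in \cite[Appendix]{MM}, tensorization, and \cite{OV}.
\end{itemize}

\begin{lemma}\label{lem:ent}
Let $Z\in\mathbb{C}^d$ be standard Gaussian and independent of $(S,U)$.
\begin{itemize}
\item[(a)] $I(S;S+Z)\le\sqrt d\,\E|S|+2d$.
\item[(b)] If $(U,Y)$ has the law of $(U,S+\sigma Z)$ and $\E|Y'-Y|^2\le\varrho^2$, then $h(Y'|U)\le h(Y|U)+2\sqrt d\,\varrho/\sigma+\varrho^2/\sigma^2$.
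\end{itemize}
\end{lemma}
\begin{IEEEproof}
For (a), bound $h(S+Z)$ by the cross-entropy with the density proportional to $e^{-\sqrt d|y|}$, whose normalizing constant is at most $2(2\pi)^d$. For (b), let $\varphi_U$ be the conditional density of $Y$, with score $s$. The function $\log\varphi_U(y)+|y|^2/\sigma^2$ is convex, and $\E|s(Y)|^2\le d/\sigma^2$. Expand it at $Y$ and use $h(Y'|U)\le-\E\log\varphi_U(Y')$.
\end{IEEEproof}

Fix $\lambda$ and a code. Let $W$ denote all messages and $J_m$ the fronthaul indices of cluster $m$. Put
\[
U_{j,t}=(W,H_{t+1}^n,J_{\Omega_j},Y_{\Omega_j}^{t-1}),\qquad \Lambda_t=I(W,H_{t+1}^n;J_{\Omega_j},Y^t_{\Omega_j}).
\]
Then $\Lambda_0\le nNC(\Omega_j)$. Fano's inequality gives $\Lambda_n\ge nN(R(\Omega_j)-\delta_n)$ with $\delta_n\to0$. Since $H_t$ is independent of $(W,H_{t+1}^n)$,
\[
\Lambda_t-\Lambda_{t-1}=I(W,H_{t+1}^n;Y_{\Omega_j,t}|J_{\Omega_j},Y_{\Omega_j}^{t-1})-I(U_{j,t};H_t).
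\]
Summing over $t$,
\begin{equation}\label{eq:gp}
R(\Omega_j)-C(\Omega_j)\le\frac1{nN}\sum_t\big[I(U_{j,t};Y_{\Omega_j,t})-I(U_{j,t};H_t)\big]+\delta_n .
\end{equation}
Since $\E\|H\|^2\le c$, Lemma \ref{lem:ent}(a) gives $I(U_{j,t};Y_{\Omega_j,t})\le c(N+\E|X_t|^2)$. As $\Lambda_n\ge0$, we also have
\begin{equation}\label{eq:bounded}
\frac1n\sum_tI(U_{L,t};H_t)\le cN .
\end{equation}

The next proposition is the core of the paper.

\begin{proposition}\label{prop:core}
Let $U_1,\ldots,U_L$ be jointly distributed with $H$ in any way, with $U_j$ a function of $U_{j+1}$ and $X_j$ a function of $U_j$. Let $Y$ be given by \eqref{eq:dl} with independent $Z$. Put $\bar q=\E|X|^2/N$ and $\Xi=1+\bar q+I(U_L;H)/N$, and assume $\Xi<\infty$. For each $\eps\in(0,1)$,
\[
\frac1N\sum_j\Delta_j\big[I(U_j;Y_{\Omega_j})-I(U_j;H)\big]\le F(\lambda)+\bar q+c\eps+\delta_{N,\eps}\,\Xi,
\]
where $\delta_{N,\eps}$ does not depend on the joint law and tends to zero as $N\to\infty$.
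\end{proposition}

To deduce (B), multiply \eqref{eq:gp} by $\Delta_j$, sum over $j$, and apply the proposition at each $t$. By \eqref{eq:bounded} the time average of $\Xi$ is bounded. Let $n\to\infty$, then $N\to\infty$, and then $\eps\to0$.

The next two subsections prove Proposition \ref{prop:core}. In them, $a\lesssim a'$ means $a\le a'+c\eps N+c_\eps\sqrt N\,\Xi$.

\subsection{Reduction to a Gaussian Broadcast Channel}\label{sec:red}

\subsubsection{Revealing the Powers}
Let $\hat q_m=\eps^2\lceil q_m/\eps^2\rceil$, so that $\Ent(\hat q)\le c_\eps(1+\bar q)$. Append $\hat q$ to every $U_j$. This raises $I(U_j;H)$ by at most $\Ent(\hat q)$. Replacing $\tau(q)$ by $\tau(\hat q)$ in \eqref{eq:dl} moves $Y$ by at most $c\eps^2\sqrt N$ in mean square norm. By Lemma \ref{lem:ent}(b), it changes $I(U_j;Y_{\Omega_j})$ by at most $c\eps N$. Dividing the output by $\tau(\hat q)$ then loses at most $\Ent(\hat q)$. We may therefore assume that $U_j$ contains $\hat q$ and that
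\[
Y_l=(H^*X)_l/\tau_l(\hat q)+Z_l .
\]

\subsubsection{Virtual Receivers}
Give each cluster a second output, which observes its own input:
\[
\sY_l=\sS_l+(Z_l,Z_l'),\qquad \sS_l=\big((H^*X)_l/\tau_l(\hat q),\ X_l/\sqrt\eps\big).
\]
Here $Z'$ is independent standard Gaussian noise. Note that $\E|\sS|\le c_\eps\sqrt N(1+\bar q)$. Let $\Theta$ apply a fresh independent Haar rotation to each block of $N$ coordinates, and put
\[
K_j=h(\Theta\sY_{\Omega_j})-h(\sY_{\Omega_j}|U_j).
\]

Let $\theta$ be uniform on the unit sphere of $\mathbb{C}^N$. For $a\ge0$,
\[
h(\sqrt{Na}\,\theta+Z')\ge N\log\big(\pi e(1+a)\big)-a .
\]
Indeed, the deficit is the divergence from $\CN(0,(1+a)I)$. Coupling $\theta$ with the direction of a standard Gaussian $G$ bounds that divergence by $a\E(\sqrt N-|G|)^2\le a$.

Rotation does not decrease $h(Y_{\Omega_j})$, and $X_{\Omega_j}$ is a function of $U_j$. Conditioning the virtual outputs on $X$ in $h(\Theta\sY_{\Omega_j})$ therefore gives
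\begin{equation}\label{eq:virtual}
I(U_j;Y_{\Omega_j})+N\sum_{m\le j}\E\log(1+q_m/\eps)\lesssim K_j .
\end{equation}

\subsubsection{Hidden Rotations}
Let $O=\diag(O_l)$ and $O'=\diag(O_l')$ consist of independent Haar rotations, independent of everything so far. Put $H^\circ=O'^*HO$, $X^\circ=O'^*X$, and $\sO_l=\diag(O_l,O_l')$. Then
\[
\sS_l=\sO_lA_lX^\circ .
\]
The upper half of $A_l$ is the $l$th block row of $H^{\circ*}/\tau_l(\hat q)$. Its lower half selects cluster $l$ and divides by $\sqrt\eps$. By rotational invariance, $H^\circ$ has the law of $H$, and $H^\circ,\sO_1,\ldots,\sO_L$ are independent. Hence
\begin{equation}\label{eq:rot}
I(\sO;U_j,H^\circ)\le I(U_j;\sO,H^\circ)=I(U_j;H).
\end{equation}

\subsubsection{Dual Variables and a Degraded Channel}
Let $w_{\max}=\max_m\sigma_m^2(\lambda_1+1,\ldots,\lambda_1+1)+\lambda_1/\eps$. Let $w\in[1,w_{\max}]^L$ be a function of $\hat q$, to be chosen at the end. For $u,u'\in[\eps,\infty)^L$ define
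\[
G_j=D(w)+\sum_{l\le j}A_l^*\diag(u_lI_N,u_l'I_N)A_l .
\]
For each value of $(H^\circ,\hat q)$, choose $(u,u')$ measurably to attain
\[
\Phi=\max_{u,u'}\Big\{\sum_j\Delta_j\log\det\big(D(w)^{-1}G_j\big)-N\sum_l(u_l+u_l')\Big\},
\]
and put $\Sigma_l=\sum_{j\ge l}\Delta_jG_j^{-1}$.

By the optimality conditions, each of the two diagonal blocks of $A_l\Sigma_lA_l^*$ has trace at most $N$. Equality holds if the corresponding variable exceeds $\eps$. Also $A_l\Sigma_lA_l^*\preceq\lambda_l\diag(u_lI_N,u_l'I_N)^{-1}$. It follows that
\[
\|A_l\Sigma_lA_l^*\|\le\lambda_1/\eps,\qquad u_l\le\lambda_1+1 .
\]
Taking traces in $\sum_j\Delta_jG_jG_j^{-1}=\lambda_1I$ gives
\begin{equation}\label{eq:kkt}
\tr\big(D(w)\Sigma_1\big)\le\lambda_1LN-N\sum_l(u_l+u_l')+2L\eps N .
\end{equation}

With independent standard Gaussian vectors $\xi_j$, define the degraded observations
\[
V_l=X^\circ+\sum_{j\ge l}\sqrt{\Delta_j}\,G_j^{-1/2}\xi_j .
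\]
Let $\omega_l$ be conditionally independent Gaussian noise, white within each of its two blocks. Choose its variances so that each block of $\eta_l=A_l(V_l-X^\circ)+\omega_l$ has total variance exactly $N$ given $(H^\circ,\hat q)$. With a further standard Gaussian $Z^\circ$, put
\begin{equation}\label{eq:sato}
\sY_l'=\sS_l+\sO_l\eta_l+\sqrt\eps Z_l^\circ=\sO_l(A_lV_l+\omega_l)+\sqrt\eps Z_l^\circ .
\end{equation}
Define $K_j'$ from $\sY'$ as $K_j$ was defined from $\sY$.

The noise $\sO_l\eta_l$ is not white given the channel. The next lemma says that this hardly matters to an observer who has only $O(N)$ nats of information about the channel.

\begin{lemma}\label{lem:white}
$K_j\lesssim K_j'$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:white}.
\end{IEEEproof}

\subsubsection{Rotations as Messages}
Fix $j$. For $l\le j$ put $T_l=(U_j,H^\circ,\sY'_{<l})$. Subadditivity and conditioning give
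\[
K_j'\le\sum_{l\le j}\Big[I(\Theta\sY_l';T_l)+h(\Theta\sY_l'|T_l)-h(\sY_l'|T_l)\Big].
\]

The vector $\Theta\sY_l'$ depends on $T_l$ only through the lengths of the two blocks of $\sS_l+\sO_l\eta_l$. Condition on the two independent directions and apply Lemma \ref{lem:ent}(a) with $d=2$. This gives $I(\Theta\sY_l';T_l)\le c_\eps\sqrt N(1+\bar q)$.

The conditional density of $\Theta\sY_l'$ is rotation invariant. So the remaining difference equals the average divergence between the laws of $\sY_l'$ and $\Theta\sY_l'$ given $T_l$. By \eqref{eq:sato}, given $(T_l,V_l)$ the second law is obtained from the first by replacing $\sO_l$ with a Haar rotation. Data processing therefore yields
\[
h(\Theta\sY_l'|T_l)-h(\sY_l'|T_l)\le I(\sO_l;T_l,V_l)\le I(\sO_l;U_j,H^\circ,\sO_{<l},V_l).
\]
The last step holds because $\sY'_{<l}$ can be generated from $(V_l,H^\circ,\hat q,\sO_{<l})$ and independent noise. Sum over $l$, and use \eqref{eq:rot} and the independence of the $\sO_l$:
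\begin{equation}\label{eq:msg}
K_j'-I(U_j;H)\lesssim\sum_{l\le j}I(\sO_l;V_l|U_j,H^\circ,\sO_{<l}).
\end{equation}

The right side involves $U_j$ in every term, whereas we need one set of rates for all $j$. Put
\[
M_0=(H^\circ,\hat q),\qquad M_l=(U_l,H^\circ,\sO_{\le l}),\qquad B_l=(U_j,H^\circ,\sO_{\le l}).
\]
The right side of \eqref{eq:msg} equals
\[
h(V_1|B_0)-\sum_{l<j}\big[h(V_l|B_l)-h(V_{l+1}|B_l)\big]-h(V_j|B_j).
\]
Each bracket is $I(\xi_l;V_l,B_l)$, which can only decrease when $B_l$ is replaced by $M_l$. Also $h(V_1|B_0)\le h(V_1|M_0)$ and $B_j=M_j$. Hence
\begin{equation}\label{eq:bc}
K_j'-I(U_j;H)\lesssim\sum_{l\le j}\big[h(V_l|M_{l-1})-h(V_l|M_l)\big].
\end{equation}
The terms on the right are superposition-coding rates of a degraded Gaussian broadcast channel.

\subsection{Evaluation Through the Dual Multiple-Access Channel}

Put $\tilde V_l=V_l/\sqrt{\lambda_l}$. Multiply the right side of \eqref{eq:bc} by $\Delta_j$ and sum over $j$. The result is
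\begin{equation}\label{eq:sum}
\lambda_1h(\tilde V_1|M_0)-\sum_l\big[\lambda_lh(\tilde V_l|M_l)-\lambda_{l+1}h(\tilde V_{l+1}|M_l)\big],
\end{equation}
where the term with $\lambda_{L+1}$ is absent. For $l<L$,
\[
\tilde V_l=\sqrt{\lambda_{l+1}/\lambda_l}\;\tilde V_{l+1}+\sqrt{\Delta_l/\lambda_l}\;G_l^{-1/2}\xi_l .
\]
By (T1), the $l$th bracket in \eqref{eq:sum} is at least $\Delta_l\E\log\det(\pi eG_l^{-1})$. For $l=L$ the same bound follows by conditioning on $X^\circ$.

The cross-entropy with $\CN(0,D(w)^{-1})$ gives
\[
\lambda_1h(\tilde V_1|M_0)\le\lambda_1\E\log\det\big(\pi eD(w)^{-1}\big)-\lambda_1LN+\E\tr\big(D(w)\Sigma_1\big)+N\sum_m\E w_mq_m .
\]
By \eqref{eq:kkt}, the expression \eqref{eq:sum} is at most $\E\Phi+N\sum_m\E w_mq_m+2L\eps N$. Together with \eqref{eq:virtual} and Lemma \ref{lem:white}, this proves
\begin{equation}\label{eq:phi}
\sum_j\Delta_j\big[I(U_j;Y_{\Omega_j})-I(U_j;H)\big]\lesssim\E\Big[\Phi+N\sum_m\big(w_mq_m-\lambda_m\log(1+q_m/\eps)\big)\Big].
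\end{equation}

We now eliminate the virtual receivers. Put $p_l=u_l/\tau_l^2(\hat q)\in[0,\lambda_1+1]$ and $\vartheta=(\lambda_1+1)\|H^\circ\|_F^2/N$, so that $\E\vartheta\le c$. Fischer's determinant inequality and the arithmetic-geometric mean inequality give
\[
\frac1N\log\det\big(D(w)^{-1}G_j\big)\le\Psi_{\Omega_j}(H^\circ;p,1/w)+\sum_{m\le j}\log\Big(1+\frac{u_m'/\eps+\vartheta}{w_m}\Big).
\]
Put $s_m=\hat q_m+\eps$, so that $q_m+\eps\le s_m\le(1+\eps)(q_m+\eps)$. The tangent to the logarithm at $\lambda_m/(\eps w_m)$ gives
\begin{multline*}
\lambda_m\log\Big(1+\frac{u_m'/\eps+\vartheta}{w_m}\Big)-u_m'+w_mq_m-\lambda_m\log\Big(1+\frac{q_m}\eps\Big)\\
\le s_mw_m-\lambda_m-\lambda_m\log\frac{s_mw_m}{\lambda_m}+\eps(\vartheta+\lambda_m).
\end{multline*}
By \eqref{eq:lln}, the right side of \eqref{eq:phi}, divided by $N$, is at most $\E\max_p\Gamma(p,w)+c\eps+o(1)$. Here $p$ ranges over $[0,\lambda_1+1]^L$ and
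\[
\Gamma(p,w)=\sum_j\Delta_j\psi_{\Omega_j}(p,1/w)-\sum_lp_l\tau_l^2(\hat q)+\sum_m\Big(s_mw_m-\lambda_m-\lambda_m\log\frac{s_mw_m}{\lambda_m}\Big).
\]

It remains to choose $w$. The function $\Gamma$ is concave in $p$. It is convex in $w$, because Gaussian mutual information is convex in the noise covariance \cite{DC}. By the minimax theorem, for each $\hat q$ there is $w\in[1,w_{\max}]^L$ with $\max_p\Gamma(p,w)=\max_p\min_{w'}\Gamma(p,w')$. Given $p$, take
\begin{equation}\label{eq:map}
w_m'=\sigma_m^2(p)+\frac{\lambda_m}{s_m},\qquad b_m=\frac{\sigma_m^2(p)}{w_m'} .
\end{equation}
Then $1/w'=b/\sigma^2(p)$ and $\log(s_mw_m'/\lambda_m)=r(b_m)$. Therefore
\[
\Gamma(p,w')=\sum_j\Delta_jf_{\Omega_j}(p,b)+\sum_ms_m\sigma_m^2(p)-\sum_lp_l\tau_l^2(\hat q).
\]
The terms $\tilde g_{ml}\hat q_mp_l$ cancel between the last two sums. What is left is at most $F(\lambda)+\sum_mq_m+c\eps$. Taking expectations proves Proposition \ref{prop:core}, and with it Theorem \ref{th:dl}.

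\section{Proof of Theorem \ref{th:dual}}\label{sec:ul}

We verify (A) and (B) for the uplink.

\subsection{Achievability}

Use $(p,b)$ as a time-sharing variable. Let each node of cluster $m$ send $\CN(0,p_m)$ symbols and quantize its output by adding Gaussian noise of variance $\sigma_m^2(p)(1-b_m)/b_m$. Treat $H$ and the fronthaul symbols as the output of the CP. Noisy network coding \cite[Theorem 1]{NNC}, applied to fading as in \cite{KOE}, achieves any rates such that, for every nonempty set $S$ of nodes,
\[
R(S)<C(S)+I(X_S;\hat Y_{S^c}|X_{S^c},H,p,b)-I(Y_S;\hat Y_S|X,\hat Y_{S^c},H,p,b).
\]
Linear estimation of $X_S$ bounds the first information from below by the expected log-determinant of the cut, with noise variances $\sigma^2(p)/b$. By Jensen's inequality the second is at most $\sum_{i\in S}\E r(b_i)$.

The log-determinant of a cut is submodular in $S$ \cite{PE}. So the resulting slack is submodular, and it is invariant under permutations within clusters. Its largest minimizer is unique, hence invariant, hence a union of clusters. Thus \eqref{eq:cut} with $f^N$ makes the slack nonnegative for every $S$. This proves (A).

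\subsection{Converse}

\begin{lemma}\label{lem:fisher}
Let $H$ have independent circular Gaussian entries, with variances constant on $N\times N$ blocks and at most $c/N$, where $N\ge2$. Let $X_l=\sqrt{Np_l}\,\theta_l$, with $p$ fixed and the $\theta_l$ uniform on the unit sphere. Let $H$, the $\theta_l$, a standard Gaussian $Z$, and a variable $T$ be independent. Let $J$ take finitely many values and depend on these variables only through $(T,HX+Z)$. Put $\zeta=\E[Z|J,T,X,H]$. If $\E|\zeta_m|^2\le Nb_m$ with $b\in[0,1]^L$, then
\[
I(X;J|T,H)\le\E\log\det\big(I+D(b)^{1/2}HD(p)H^*D(b)^{1/2}\big)+c\sqrt N\sum_lp_l .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:fisher}.
\end{IEEEproof}

Fix a code and use the form \eqref{eq:ul}. Let $J$ denote all fronthaul indices, and put $\mathcal G_t=(W,H^n,Z^{t-1})$. The vector $p_t$ of powers at time $t$ is a function of $\mathcal G_t$. Define
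\[
b_{m,t}=\frac1N\E\Big[\big|\E[Z_{m,t}|J,\mathcal G_t]\big|^2\,\Big|\,p_t\Big].
\]
The Gaussian entropy bound gives $I(Z_{m,t};J|\mathcal G_t)\ge N\E r(b_{m,t})$.

Fix $\Omega$. We have $\Ent(J|W,H^n)=\sum_tI(Z_t;J|\mathcal G_t)$. Fano's inequality and the independence of the noises then give
\begin{multline}\label{eq:ul1}
nN(R(\Omega)-\delta_n)+\sum_t\Big[I(Z_{\Omega^c,t};J|\mathcal G_t)+N\sum_{m\in\Omega}\E r(b_{m,t})\Big]\\
\le\Ent(J|W_{\Omega^c},H^n)\le nNC(\Omega)+\Ent(J_{\Omega^c}|W_{\Omega^c},H^n).
\end{multline}

Let $O_t$ consist of independent Haar rotations, one for each cluster in $\Omega$. Put $H_t^\circ=H_{\Omega^c,\Omega,t}O_t^*$ and $X_t^\circ=O_tX_{\Omega,t}$. Let $\mathcal H$ be $H^n$ with each block $H_{\Omega^c,\Omega,t}$ replaced by $H_t^\circ$. It is a function of $(H^n,O^n)$, and $O^n$ is independent of the network. Since $J_{\Omega^c}$ is a function of $(W_{\Omega^c},Y^n_{\Omega^c})$,
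\[
\Ent(J_{\Omega^c}|W_{\Omega^c},H^n)\le\sum_tI(Y_{\Omega^c,t};J_{\Omega^c}|W_{\Omega^c},\mathcal H,Y_{\Omega^c}^{t-1}).
\]

Fix $t$ and drop it from the notation. Let $T$ be the conditioning above with $H^\circ$ removed, and put $\bar Y=H^\circ X^\circ+D(\sigma(p))Z_{\Omega^c}$. The difference $Y_{\Omega^c}-\bar Y$ is a function of $T$. So the $t$th term is at most
\begin{equation}\label{eq:three}
I(\bar Y;p|T,H^\circ)+I(X^\circ;J_{\Omega^c}|T,H^\circ,p)+I(Z_{\Omega^c};J_{\Omega^c}|T,H^\circ,p,X^\circ).
\end{equation}
The variables $H^\circ$, $Z_{\Omega^c}$, and the directions $\theta$ of the blocks of $X^\circ$ are independent of each other and of the past. They affect the rest of the network only through $\bar Y$. We bound the three terms in turn.

The first is at most $I(\bar Y;p|H^\circ,\theta)$. Rounding $p$ to multiples of $1/N$ gives a variable of entropy at most $c(\log N+\E\sum_lp_l)$. The Gaussian laws of $\bar Y$ at the true and rounded powers have average divergence at most $c$. So the first term is at most $c(\log N+\E\sum_lp_l)$.

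The conditioning in the third term is a function of $(\mathcal G_t,O^n)$, which is independent of $Z_t$. So the third term is at most $I(Z_{\Omega^c,t};J|\mathcal G_t)$, and it cancels in \eqref{eq:ul1}.

For the same reason, given $p$, Jensen's inequality shows that the hypothesis of Lemma \ref{lem:fisher} holds with $b_m=b_{m,t}$. Here we divide the $m$th block of $\bar Y$ by $\sigma_m(p)\ge1$. The second term is thus at most $N\E\psi_\Omega^N(p,b/\sigma^2(p))+c\sqrt N\,\E\sum_lp_l$.

Substituting in \eqref{eq:ul1},
\[
R(\Omega)\le C(\Omega)+\frac1n\sum_t\E f_\Omega^N(p_t,b_t)+\frac c{\sqrt N}+\delta_n .
\]
The pairs $(p_t,b_t)$ do not depend on $\Omega$. Summing over $\Omega=\Omega_j$ with weights $\Delta_j$ gives $\lambda\cdot(R-C)\le F^N(\lambda)+P+c/\sqrt N$. This proves (B) and Theorem \ref{th:dual}.

\section{Duality Relationships}\label{sec:rel}

In \cite{LLPY}, the multipliers of a downlink optimization over Gaussian schemes become the design variables of the uplink. The proofs above show that the same variables also certify optimality over all codes. Table \ref{tab} lists their roles.

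\begin{table}[h]
\centering
\caption{Roles of the variables in the two networks}\label{tab}
\begin{tabular}{|c|l|l|}
\hline
 & Broadcast relay network & Multiple-access relay network\\ \hline
$p_l$ & Multiplier of the error $\E|U_i-Y_i|^2$ at a receiver & Transmit power\\ \hline
$b_m$ & Determined by the transmit power through \eqref{eq:map} & Quantizer resolution\\ \hline
$r(b_m)$ & Cost of steering a node that does not know the channel & Cost of forwarding the noise of a node\\ \hline
$\lambda_m$ & Weight that fixes the encoding order & Weight that fixes the nested cuts $\Omega_j$\\ \hline
\end{tabular}
\end{table}

\section{Applications of Duality}\label{sec:app}

For one square block of gain $s$, the function $\psi$ reduces to
\[
\phi(s)=2\log\frac{1+\sqrt{1+4s}}2-1+\frac2{1+\sqrt{1+4s}} .
\]
It is increasing and concave, and $\phi(s)=\log s-1+o(1)$ as $s\to\infty$.

\subsection{Two-Hop Network With Imperfect Channel Knowledge}

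Let cluster 1 contain the users and cluster 2 the relays, with $C_1=0$, $C_2=C$, and $R_2=0$. The only nonzero gains are $g_{21}=g$ and $\tilde g_{21}=\tilde g$. In both directions, the limiting capacity per user is
\[
\sup_{(p,b):\,\E p\le P}\ \min\Big\{\E\,\phi\Big(\frac{bgp}{1+\tilde gp}\Big),\ C-\E r(b)\Big\}.
\]
For $\tilde g=0$ this is the rate of Gaussian compression. In the uplink it is attained by Wyner-Ziv compression and successive decoding \cite{ZXYC}, which is Case IV of \cite{LLPY}. As $C\to\infty$ the capacity tends to $\phi(gP/(1+\tilde gP))$. No code can therefore do better asymptotically than treating the estimation error as noise.

\subsection{Layered Network}

Take clusters $0,\ldots,D$, with $g_{l+1,l}=1$, all other gains zero, and $\tilde g=0$. Only cluster 0 has messages, and only cluster $D$ has fronthaul. Let $R^\star$ be the largest $R_0$ in $\cR$, in the limit $C_D\to\infty$. Then
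\begin{equation}\label{eq:layer}
R^\star=\log\frac P{D^2}-1+o(1),\qquad P\to\infty .
\end{equation}

For the lower bound, take $p_l=P/D$ for $l<D$, $b_0=0$, $b_l=1/(D-l+1)$ for $0<l<D$, and $b_D\to1$. A cut whose largest element is $l<D$ has value at least
\[
\phi\Big(\frac P{D(D-l)}\Big)-\log\frac D{D-l},
\]
which tends to the right side of \eqref{eq:layer}.

For the upper bound, average the cuts $\{0,\ldots,l\}$ over $l<D$ and use the power constraint:
\[
R^\star\le1+\frac1D\sum_{k=0}^{D-1}\sup_{p,b}\Big\{\phi(bp)-k\,r(b)-\frac{Dp}P\Big\}.
\]
The $k$th supremum is $\log(P/D)-2+k\log k-(k+1)\log(k+1)+o(1)$. The sum telescopes and gives \eqref{eq:layer}.

The cut-set bound is at least $\phi(P/D)=\log(P/D)-1+o(1)$ in either direction. So the loss of $\log D$ nats per node that \cite{KOE} found for a particular uplink scheme is also forced in the downlink, although there the CP knows all future fading exactly.

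\section{Concluding Remarks}\label{sec:con}

We have determined the limiting capacity region of a large broadcast relay network of arbitrary topology, and shown that it equals that of the reciprocal multiple-access network. This answers the capacity duality question of \cite{LLPY} affirmatively for this class of networks.

The equality is asymptotic in the cluster size and concerns rates per node. The proof uses the rotational invariance of Rayleigh fading and the fact that the nodes have no channel knowledge of their own. Downlink achievability uses noncausal knowledge at the CP. We make no claim for finite $N$, or for fixed channels known to every node as in \cite{LLPY}. A natural next question is whether the limit stays the same when each single-antenna node knows its own links.

\appendices

\section{Proof of Proposition \ref{prop:region}}\label{app:region}

Summing \eqref{eq:cut} over the sets $\Omega_j$ with weights $\Delta_j$ gives \eqref{eq:lag}.

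Next we construct a strictly feasible point. Let $k_m$ be the number of hops from cluster $m$ to a cluster with positive fronthaul capacity. Take $p_m=P/(2L)$ and $b_m=\delta^{1+k_m}$. Given a nonempty $\Omega$, let $l\in\Omega$ minimize $k_l$. Then $\sum_{m\in\Omega}r(b_m)=O(\delta^{1+k_l})$. If $k_l=0$, then $C(\Omega)>0$. Otherwise some $m\notin\Omega$ has $g_{ml}>0$ and $k_m=k_l-1$, so $\psi_\Omega$ is at least of order $\delta^{k_l}$. For small $\delta$, some $R^\circ>0$ therefore satisfies \eqref{eq:cut} strictly, with power $P/2$.

Now let $R\ge0$ satisfy \eqref{eq:lag}. Let $\mathcal K$ be the closure of the set of $(x,\bar p)$ for which some finitely valued $(p,b)$ has $\E\sum_mp_m\le\bar p$ and $x(\Omega)\le\E f_\Omega(p,b)$ for all $\Omega$. Since $f_{[L]}\le0$, this set meets the assumptions of Lemma \ref{lem:sep}.

The function $\Omega\mapsto f_\Omega(p,b)$ is submodular \cite{PE} and vanishes at the empty set. So the vector $x_j=f_{\Omega_j}-f_{\Omega_{j-1}}$ satisfies $x(\Omega)\le f_\Omega$ for all $\Omega$. Hence $\sup_{\mathcal K}(\lambda\cdot x-\bar p)\ge F(\lambda)$, and Lemma \ref{lem:sep} gives $(R-C,P)\in\mathcal K$.

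Fix $\theta\in(0,1)$. Time sharing between a sufficiently close approximation of $(R-C,P)$ and the strictly feasible point shows that $(1-\theta)R+\theta R^\circ$ satisfies \eqref{eq:cut} strictly with an admissible pair. Letting $\theta\to0$ proves both assertions.

\section{Proof of Lemma \ref{lem:white}}\label{app:white}

All vectors are restricted to $\Omega_j$. Put $T=(U_j,H^\circ,\sS+\sqrt\eps Z^\circ)$. By \eqref{eq:rot} and Lemma \ref{lem:ent}(a),
\[
I(\sO;T)\le I(U_j;H)+I(\sS;\sS+\sqrt\eps Z^\circ)\le c_\eps N\Xi .
\]
Apply (T3) for each value of $T$. This gives a Haar rotation $\sO^\sharp$, independent of $T$, with $\E\|\sO-\sO^\sharp\|_F^2\le c_\eps\Xi$.

Given $(H^\circ,\hat q)$, the noise $\eta$ is independent of $(\sO,T)$, and we draw $\sO^\sharp$ independently of it as well. Each $\eta_l$ has conditional covariance at most $\kappa I$, where $\kappa=1+\lambda_1/\eps$. Hence $\E|(\sO-\sO^\sharp)\eta|^2\le c_\eps\Xi$.

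Given $(T,\eta)$, the blocks of $\sO^\sharp\eta$ have independent uniform directions. Rescale each block to the length of an independent standard Gaussian vector. The result $Z^\sharp$ is standard Gaussian and independent of $T$. A block $\bar\eta$ of $\eta$ is conditionally Gaussian with total variance $N$, so
\[
\E(|\bar\eta|-\sqrt N)^2\le\frac1N\E(|\bar\eta|^2-N)^2\le\kappa .
\]
The rescaling therefore costs at most $c_\eps$ in mean square. Put $\sY^+=\sS+\sqrt\eps Z^\circ+Z^\sharp$. Then $\E|\sY^+-\sY'|^2\le c_\eps\Xi$, and $(U_j,\sY^+)$ has the law of $(U_j,\sY+\sqrt\eps Z^\circ)$.

Adding independent noise does not decrease $h(\Theta\sY)$. It raises $h(\sY|U_j)$ by at most $2LN\log(1+\eps)$, because it does not increase the conditional mutual information between $\sS$ and the output. Thus
\[
K_j\le h(\Theta\sY^+)-h(\sY^+|U_j)+2L\eps N .
\]
Both $\sY^+$ and $\Theta\sY'$ have an independent white Gaussian component of variance $\eps$. Lemma \ref{lem:ent}(b) gives $h(\Theta\sY^+)\lesssim h(\Theta\sY')$ and $h(\sY'|U_j)\lesssim h(\sY^+|U_j)$. This proves the lemma.

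\section{Proof of Lemma \ref{lem:fisher}}\label{app:fisher}

Write $\theta_l=G_l/|G_l|$ with $G$ standard Gaussian of dimension $d$, its block lengths being independent of all other variables. Put
\[
\bar p=\sum_lp_l,\qquad H_p=HD(p)^{1/2},\qquad B=D(b),\qquad \Sigma=(I+H_p^*BH_p)^{-1},\qquad M=H_p\Sigma H_p^* .
\]
Then $\Sigma\preceq I$, $\|M\|\le\|H_p\|^2$, and $\E\|H_p\|^4\le c\bar p^2$. Since $\zeta$ is a conditional mean of $Z$, every vector $a$ determined by $(H,X)$ satisfies
\begin{equation}\label{eq:contract}
\E\big[|a^*\zeta|^2\,\big|\,H,X\big]\le|a|^2 .
\end{equation}

The likelihood of $J$ given $T$ is a smooth function of $S=HX$, with score $\zeta$. Put $v=H_p^*\zeta$. By the chain rule, the score of the likelihood with respect to $G$ is $u$, where
\[
u_l=\frac{\sqrt N}{|G_l|}\big(v_l-\theta_l\operatorname{Re}(\theta_l^*v_l)\big).
\]
The posterior of $G$ has score $u-G$, and $\E[u|G,H]=0$. Apply (T2) to the posterior, and use $d-\tr\Sigma=\tr(BM)$:
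\[
I(X;J|T,H)\le-\E\log\det\Sigma-\E\tr(BM)+\E u^*\Sigma u .
\]
The first term is the log-determinant in the statement. It remains to show that $\E u^*\Sigma u\le\E\tr(BM)+c\bar p\sqrt N$.

By \eqref{eq:contract}, $\E|v|^2\le cN\bar p$ and $\E|\theta_l^*v_l|^2\le c\bar p$. Also $\E(\sqrt N/|G_l|-1)^2\le c/N$ and $\E N/|G_l|^2\le2$. Hence $\E|u-v|^2\le c\bar p$, and the Cauchy-Schwarz inequality gives
\[
\E u^*\Sigma u\le\E\zeta^*M\zeta+c\bar p\sqrt N .
\]

Given $(X,S)$, the vector $\zeta$ is independent of $H$. The conditional law of $H$ is invariant under $H\mapsto OH$ for every block-diagonal unitary $O$ that fixes $S$. This map sends $M$ to $OMO^*$. Let $\Pi_m$ be a rank-one projection whose range contains $S_m$, chosen as a function of $S$, and let $\Pi=\diag(\Pi_m)$. Averaging over the rotations that fix these ranges pointwise replaces $M$ by
\[
\Pi M\Pi+\diag\Big(\frac{\tr((I-\Pi_m)M_{mm})}{N-1}(I-\Pi_m)\Big).
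\]
By \eqref{eq:contract}, $\E[|\Pi\zeta|^2|H,X]\le L$ and $\E[|\zeta_m|^2|H,X]\le N$. Therefore
\[
\E\zeta^*M\zeta\le c\bar p+\sum_m\frac{\E[|\zeta_m|^2\tr M_{mm}]}{N-1}\le c\bar p+\frac N{N-1}\Big(\E\tr(BM)+\sum_m\E\big|\tr M_{mm}-\E\tr M_{mm}\big|\Big).
\]

Finally, put $K=H_pH_p^*$, so that $M=K(I+BK)^{-1}$. Resample one column of $H$, and mark the new matrices with primes. Then
\[
M-M'=(I+K'B)^{-1}(K-K')(I+BK)^{-1}
\]
has rank at most two and norm at most $\max(\|M\|,\|M'\|)$. The Efron-Stein inequality gives $\operatorname{Var}(\tr M_{mm})\le cN\bar p^2$. Since $\E\tr(BM)\le cN\bar p$, the factor $N/(N-1)$ costs only $c\bar p$. This completes the proof.

\end{document}
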